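\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\lk}{\text{--}}
\DeclareMathOperator{\kod}{kod}
\DeclareMathOperator{\mult}{mult}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Contractible unions of lines of every degree]{Cremona contractible unions of lines\\ of every degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Line arrangements, Cremona transformations, log plurigenera, log del Pezzo surfaces}

\begin{document}

\begin{abstract}
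We classify, in every degree, the unions of lines in the complex plane which are Cremona contractible and those which have log Kodaira dimension $-\infty$. A union of lines is contractible if and only if its twelfth log plurigenus vanishes, with exactly seven exceptional configurations, of degrees $8$, $9$ and $10$. The number twelve is optimal.
\end{abstract}

\maketitle

\section{Introduction}

A reduced curve $C\subset\PP^2$ is \emph{Cr-contractible} if some birational self-map of the plane sends each of its components to a point. Let $\tilde C$ be the strict transform of $C$ on a resolution $S\to\PP^2$ of its singularities, and set
\[
P_m(C)=h^0(S,m(K_S+\tilde C)),\qquad \kod(C)=\kod(S,\tilde C).
\]
A Cr-contractible curve has $\kod(C)=-\infty$. The converse for irreducible curves goes back to Castelnuovo, Enriques and Ferretti; its history is told in \cite[\S2]{CC}. It has the following effective form.

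\begin{theorem}[Kumar--Murthy \cite{KuM}, Iitaka \cite{Iit}]
A reduced plane curve with at most two components is Cr-contractible if and only if $P_2(C)=0$.
\end{theorem}

For at most four components, Kojima and Takahashi \cite{KT} proved that $P_6(C)=0$ implies $\kod(C)=-\infty$. They obtained the same conclusion from $P_{12}(C)=0$ when an almost minimal model has connected boundary.

Calabri and Ciliberto asked whether $\kod(C)=-\infty$ always implies Cr-contractibility, and they settled the case of many lines.

\begin{theorem}[Calabri--Ciliberto \cite{CC}]\label{thm:CC}
For a union $C$ of $d\ge12$ distinct lines, the following are equivalent: $C$ is Cr-contractible; $\kod(C)=-\infty$; $C$ has a point of multiplicity at least $d-2$.
\end{theorem}

The range $d\le11$ is left open in \cite{CC}, where a partial analysis is announced in which no counterexample had appeared. In \cite{CC2} the same authors prove contractibility for connected divisors of log Kodaira dimension $-\infty$ on rational surfaces. They apply this to some unions of lines, and they single out log del Pezzo surfaces of rank one as an obstacle in the disconnected case.

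We remove the hypothesis on the degree. The answer involves seven configurations. Four of them come from the M\"obius--Kantor arrangement:
\begin{gather*}
\cM_8:\ (x^3-z^3)(y^3-z^3)(x^2+xy+y^2)=0,\\
\cM_9=\cM_8\cup\{z=0\},\quad \cM_9'=\cM_8\cup\{x=0\},\quad \cM_{10}=\cM_8\cup\{xz=0\}.
\end{gather*}
The other three are real. Let $\cR_{10}$ consist of the five sides and the five axes of a regular pentagon, and let $\cR_9$ be obtained from it by deleting one axis. Finally, for either root $\alpha$ of $\alpha^2+\alpha=1$, let
\[
\cR_{10}':\ xyz(x+y+z)(y-\alpha z)(y+z)(z+\alpha x)(z-x)(x+y)(y-\alpha x)=0.
\]
This is $\cR_9$ plus one line. We call a union of lines \emph{exceptional} if it is projectively equivalent to one of these.

\begin{theorem}\label{thm:main}
Let $C$ be a union of any number of distinct lines.
\begin{enumerate}[(i)]
\item If $C$ is not exceptional, then
\[
C\text{ is Cr-contractible}\iff\kod(C)=-\infty\iff P_{12}(C)=0.
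\]
\item If $C$ is exceptional, then $P_{12}(C)=0$ and $C$ is not Cr-contractible. One has $\kod(\cR_{10})=0$ and $P_5(\cR_{10})=1$. The other six configurations have $\kod=-\infty$.
\item Statement (i) is false if $12$ is replaced by any smaller positive integer.
\end{enumerate}
\end{theorem}

The proof also lists the Cr-contractible configurations; see Theorem \ref{thm:list}.

\begin{corollary}
Let $C$ be a union of $d$ distinct lines.
\begin{enumerate}[(i)]
\item $\kod(C)=-\infty$ if and only if $P_5(C)=P_{12}(C)=0$.
\item $C$ is Cr-contractible if and only if $P_{12}(C)=0$ and $C$ contains no copy of $\cM_8$ or of $\cR_9$.
\item Cr-contractibility is equivalent to $\kod(C)=-\infty$ for $d\le7$ and for $d\ge11$. The equivalence fails for $d=8,9,10$, and for $d=9,10$ it fails for real lines.
\end{enumerate}
\end{corollary}

Several of our tools come from earlier work. The reduction to log del Pezzo surfaces is in the spirit of \cite{CC2} and rests on a theorem of Miyanishi and Tsunoda \cite{MT}. The extraction of a divisor in Lemma \ref{lem:nine} is a technique of Keel and McKernan \cite{KM}. Surfaces like those of Lemma \ref{lem:anti} are studied by Palka and Pe\l ka \cite{PP}, and nodal anticanonical curves are used in a similar way by Moraga and Y\'a\~nez \cite{MY}. Non-contractibility is proved by the Noether--Fano method. We use neither Theorem \ref{thm:CC} nor any machine computation.

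In \S\ref{S:prel} we set up notation and give ways of producing pluricanonical forms and pencils. In \S\ref{S:crit} we prove a contractibility criterion for nine and ten lines. The exceptional configurations are treated in \S\ref{S:exc}, and the classification is carried out in \S\ref{S:class}.

\section{Preliminaries and notation}\label{S:prel}

From now on $C$ is a union of $d$ distinct lines, $S$ is the blow-up of its singular points, and $m_P=\mult_P(C)$. A \emph{model} is a normal projective surface with a fixed birational map to $\PP^2$. We regard the lines of $C$ as valuations, so that on any model each of them either appears as a curve or is contracted. A chain of smooth rational curves with self-intersections $-b_1,\dots,-b_l$ is denoted by $[b_1,\dots,b_l]$.

We fix a point $P_0$ of maximal multiplicity $m_0$. We set $k=d-m_0$, and we let $Q$ be the union of the $k$ lines missing $P_0$. A line of $C$ through $P_0$ is \emph{free} if it contains no singular point of $Q$.

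\subsection{Log plurigenera}
Call a rational $m$-canonical form \emph{admissible} if it has poles of order at most $m$ along the lines of $C$, and no pole along any other curve on any model. Since $\tilde C$ is smooth, $P_m(C)$ is the dimension of the space of admissible forms. Hence the condition $P_m=0$, like Cr-contractibility, passes to subarrangements. If all lines are contracted on a model $X$, admissible forms are sections of $mK_X$. In particular Cr-contractibility implies $\kod(C)=-\infty$.

\begin{lemma}\label{lem:coef}
Give each line $L$ an integer coefficient $c_L$ with $0\le c_L\le m$. Suppose that an effective plane divisor $Z$ of degree $\sum c_L-3m$ satisfies
\[
\mult_P(Z)\ge\sum_{L\ni P}c_L-m\quad\text{at each singular point $P$ of $C$.}
\]
Then $P_m(C)>0$. If $m$ divides $12$, then $P_{12}(C)>0$.
\end{lemma}

\begin{proof}
The hypothesis says that $|mK_S+\sum c_L\tilde L|$ is not empty.
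\end{proof}

When we apply the lemma, unspecified coefficients are $1$, and $Z=0$ unless we say otherwise. For instance, $P_{12}(C)>0$ if $C$ contains one of the following:
\begin{enumerate}[(O1)]
\item six lines with only nodes ($m=2$);
\item nine lines with at most triple points ($m=3$);
\item four lines through $P$ and four through $P'$, all different from the line $PP'$ ($m=2$, $Z=2PP'$).
\end{enumerate}

Set $\delta(C)=-\chi(2K_S+\tilde C)=4d-10-\sum_P(m_P-1)$. Counting the singular points along the lines through $P_0$ gives
\begin{equation}\label{eq:delta}
\delta(C)=3-(k-3)(m_0-4)-\varepsilon,
\end{equation}
where $\varepsilon$ is the sum of $m_P-1$ over the singular points lying on no line of $C$ through $P_0$. This formula does not need $m_0$ to be maximal. For $d\ge4$ one has $h^2(2K_S+\tilde C)=0$, so
\begin{equation}\label{eq:pos}
P_{12}(C)=0\ \Longrightarrow\ |2K_S+\tilde C|=\emptyset\ \Longrightarrow\ \delta(C)\ge0.
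\end{equation}

\subsection{Pencils}
For the case of two sections in the next lemma, compare \cite[\S2]{CC2}.

\begin{lemma}\label{lem:pencil}
Suppose that some model has a $\PP^1$-fibration whose general fibre meets the lines of $C$ in at most two points. Then $C$ is Cr-contractible.
\end{lemma}

\begin{proof}
Write the function field as $\C(t,y)$, where $t$ defines the fibration. Below, $v$ runs over the valuations given by the lines.

Suppose first that the horizontal lines are sections. We may assume that they are among $y=0,\infty$. Multiply $y$ by a function of $t$ vanishing to high order at the points under the vertical lines. Then $v(y)\ne0$ for all $v$. For $N\gg0$ the function $t'=t\,(y/(1+y^2))^N$ has $v(t')>0$ for all $v$. So the birational map $(y/(y-1),t')$ to the plane sends each line to $(0,0)$ or to $(1,0)$.

Otherwise one line is a rational bisection, and we may take it to be $y^2=t$. For $g\in\C[t]$, the substitution $y\mapsto(gy+t)/(y+g)$ multiplies $\eta=(y-\sqrt t)/(y+\sqrt t)$ by $(g-\sqrt t)/(g+\sqrt t)$. Let $g$ approximate a branch of $\sqrt t$ to high order at each point $t\ne0,\infty$ under a vertical line. Then $v(\eta)>0$, hence $v(y^2/t-1)>0$, for the lines over those points.

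Now consider the fibration given by $u=y^2/t$; note that $\C(t,y)=\C(u,y)$. The lines just considered and the bisection are vertical for it. Any other line has $v(t)\ne0$. If it is horizontal, then $v(y)\neq0$, so it is one of the sections $y=0,\infty$. We are back in the first case.
\end{proof}

\begin{lemma}\label{lem:MT}
Let $V$ be a smooth open subset of a model, with log Kodaira dimension $-\infty$, whose boundary in a normal crossing completion is not negative definite. If no line of $C$ appears as a curve meeting $V$, then $C$ is Cr-contractible.
\end{lemma}

\begin{proof}
By the theorem of Miyanishi and Tsunoda (\cite{MT}, see also \cite[Ch.~2, \S5]{M}), either $V$ is affine-ruled, or an open subset of $V$ maps properly and birationally onto a Platonic $\C^*$-fibre space with finitely many points removed. In both cases an open subset of $V$ has a morphism to a curve with general fibre $\C$ or $\C^*$. Lines contracted to points of this open subset are vertical. The others meet a general completed fibre only at its places at infinity. Apply Lemma \ref{lem:pencil}.
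\end{proof}

\subsection{Weights and links}
The \emph{weight} of a line is $-\tilde L^2$, that is, the number of singular points on it minus one. A \emph{link} between two lines is a $(-1)$-curve on $S$ meeting each of them once and meeting no other line. The notation $L\lk L'$ means that we contract a link between $L$ and $L'$, which lowers both weights by one. Unless another link is specified, it is the exceptional curve over the node $L\cap L'$. A line in parentheses has become a $(-1)$-curve and is contracted as well.

A configuration which blows down to a smooth rational $0$-curve supports a fibre of a $\PP^1$-fibration. The example we use most is $[2,1,2]$, with multiplicities $1,2,1$.

\begin{prop}\label{prop:k3}
If $k\le2$, or if $k=3$ and at most five lines are free, then $C$ is Cr-contractible. If $k=3$ and at least six lines are free, then $P_3(C)>0$.
\end{prop}

\begin{proof}
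For $k\le2$, project from $P_0$ and apply Lemma \ref{lem:pencil}. Let $Q=A_1+A_2+A_3$.

If six lines are free, apply Lemma \ref{lem:coef} to them and $Q$, with $m=3$ and coefficient $2$ on $Q$. Take for $Z$ the lines joining $P_0$ to the three nodes of $Q$, or three times the line joining $P_0$ to its triple point.

Otherwise, add lines so that there are five free lines $f_1,\dots,f_5$ and $P_0$ is joined to each singular point of $Q$. The $f_i$ have weight $3$. If the $A_i$ are concurrent, they have weight $5$. If not, $A_i$ has weight $7$ and is linked to the line through $P_0$ and the opposite vertex, which has weight $2$. Contracting the link and then that line brings the weight of $A_i$ to $5$. Now $f_1\lk A_1\lk f_2\lk A_2\lk f_3\lk A_3$ is a fibre $[2,3,1,3,1,4]$ disjoint from the other lines.
\end{proof}

In particular, any union of at most five lines has $\kod=-\infty$.

\section{A contractibility criterion}\label{S:crit}

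A \emph{Du Val tree} of $C$ is a connected configuration $T$ of $(-2)$-curves, of type $A$, $D$ or $E$, on a smooth model $S'$ dominated by $S$, with the following property: the image of $\tilde C$ is the disjoint union of $T$ and a smooth curve $D'$ with at most five components.

If $C$ has a Du Val tree, then $\kod(C)=-\infty$. Indeed, $T$ is negative definite and orthogonal to $K_{S'}+D'$, so an admissible form has no poles along $T$. It is then admissible for the at most five lines in $D'$, hence zero.

\begin{prop}\label{prop:crit}
Let $C$ have a Du Val tree $T$. Then $C$ is Cr-contractible in each of the following cases:
\begin{enumerate}[(a)]
\item $d=9$ and $\delta(C)=0$;
\item $d=9$, $\delta(C)=1$, and $T$ has type $A_6$ or $E_6$;
\item $d=10$, $\delta(C)=0$, and $T$ has at most seven components.
\end{enumerate}
\end{prop}

A \emph{del Pezzo model} of $C$ is a model $X$ of Picard number one, with quotient singularities and $-K_X$ ample, on which all lines are contracted. We write $Y\to X$ for its minimal resolution, $D$ for the reduced exceptional divisor, and $r$ for the number of components of $D$. Thus $K_Y^2=9-r$, and Riemann--Roch gives $h^0(-K_Y)\ge10-r$.

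We recall from \cite{MZ} and \cite[Theorem 8.3]{AN} the singularities of Gorenstein del Pezzo surfaces of Picard number one and degree $n\le3$:
\begin{equation}\label{eq:list}
\begin{array}{ll}
n=3:& E_6,\ A_5{+}A_1,\ 3A_2;\\
n=2:& E_7,\ A_7,\ D_6{+}A_1,\ A_5{+}A_2,\ D_4{+}3A_1,\ 2A_3{+}A_1;\\
n=1:& E_8,\ D_8,\ A_8,\ E_7{+}A_1,\ E_6{+}A_2,\ A_7{+}A_1,\ D_5{+}A_3,\ 2D_4,\\
&2A_4,\ D_6{+}2A_1,\ A_5{+}A_2{+}A_1,\ 2A_3{+}2A_1,\ 4A_2.
\end{array}
\end{equation}

\begin{lemma}\label{lem:anti}
Suppose that $C$ is not Cr-contractible, and let $X$ be a del Pezzo model with $|-K_Y|\ne\emptyset$.
\begin{enumerate}[(i)]
\item There is a surface $X_0$ in \eqref{eq:list}, with minimal resolution $Y_0$, and there is an irreducible nodal curve $B_0\in|-K_{Y_0}|$, as follows. The surface $Y$ is obtained from $Y_0$ by $n+r-9\ge1$ blow-ups: first at the node of $B_0$, then each time at a node of the reduced preimage of $B_0$ lying on the latest exceptional curve. If $B$ is the resulting cycle and $R$ the last exceptional curve, then $D$ consists of the chain $B-R$ and the $(-2)$-curves of $Y_0$.
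\item If $X_0$ has $s$ singular points, then $\chi(2K_Y+D)=1-s$.
\item If $r\le8$, then $X$ has type $4A_2$ and $s=3$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The surface $X$ is singular, since otherwise $X=\PP^2$. Choose $B\in|-K_Y|$ containing a component of $D$. This is automatic if $X$ is not Gorenstein, and otherwise it is possible because $h^0(-K_Y)\ge2$. Let $\omega$ be a $2$-form with divisor $-B$, and set $V=Y\setminus(B\cup D)$.

A logarithmic $m$-canonical form on $V$ is $g\omega^m$ with $g$ regular on $X$, hence constant. If $(Y,B)$ were not log canonical, $\omega^m$ would not be logarithmic, and Lemma \ref{lem:MT} would apply. So $B$ is reduced and nodal. It is connected, so by adjunction it is a cycle of rational curves. The components of $D$ outside $B$ are $(-2)$-curves disjoint from $B$. Since $B$ supports the pull-back of an ample divisor, it is not negative semidefinite.

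Suppose that, after blowing up nodes of the cycle and contracting $(-1)$-curves in it, we find a smooth component with non-negative square. Further blow-ups at nodes turn it into a $0$-curve $F$. Then $F$ meets the cycle twice and misses the $(-2)$-curves outside it, so Lemma \ref{lem:pencil} gives a contradiction. We can therefore contract $(-1)$-curves in the cycle until it is an irreducible nodal curve $B_0$ on a surface $Y_0$, with $n=B_0^2>0$. Moreover $n\le3$, since blowing up the node gives a smooth curve of square $n-4$.

Let $j\ge1$ be the number of components of $B$ outside $D$. Since $r=\rho(Y)-1$, there are $8-n+j$ components of $D$ outside $B$. The weak del Pezzo surface $Y_0$ has at most $9-n$ curves of square $-2$. So $j=1$, and its anticanonical model $X_0$ has Picard number one. Thus $B$ contains a single $(-1)$-curve, which forces the stated sequence of blow-ups.

(ii) Let $T_1,\dots,T_s$ be the reduced exceptional divisors over the singular points of $X_0$. By duality and Riemann--Roch, $\chi(2K_Y+D)=\chi(R-\sum T_i)=1-s$.

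(iii) Now $h^0(-K_Y)\ge2$, so we can choose $B$ over any prescribed singular point of $X$. By (i), only one singular point lies under $B$, and there is a Du Val point which does not. A non-Gorenstein point would lie under every $B$. Hence $X$ is Gorenstein. By (i) again, each singular point has type $A_l$ with $l=n-K_X^2\le2$. The only such surface in \eqref{eq:list} is $4A_2$.
\end{proof}

If $r\ge9$, then $K_Y^2\le0$ and $X$ is not Gorenstein. In that case its Du Val points are exactly the singular points of $X_0$.

\begin{lemma}\label{lem:nine}
Suppose that $C$ is not Cr-contractible, and let $X$ be a del Pezzo model with $r=9$. Then $X$ has no point of type $D_8$, $E_6$, $E_7$ or $E_8$. If at most one line is contracted on $Y$, then $s\ge2$.
\end{lemma}

\begin{proof}
Write the pull-back of $K_X$ as $K_Y+\Delta$. Some component of $D$ has square at most $-3$, so $K_X^2=K_Y\cdot\Delta\ge1/3$.

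Suppose there is a point of one of the four types, and let $X'\to X$ extract the branch curve $E$ of its resolution. This morphism is crepant and $E^2\ge-1/6$. Hence $(K_{X'}+E)^2>0$, and $-(K_{X'}+E)$ is big. The other extremal ray of $X'$ is $K$-negative, so it can be contracted. If this gives a fibration, a general fibre meets $E$ at most once, and Lemma \ref{lem:pencil} applies. If it gives a surface $X_1$, then $-(K_{X_1}+E)$ is ample, and Lemma \ref{lem:MT} applies to the smooth locus of $X_1\setminus E$. Both are contradictions.

If $s=1$, it follows that $X_0$ has type $A_l$ with $l=8$ or $l=7$. The chain $B-R$ is then $[3]$ or $[3,2]$ respectively, and its $(-3)$-curve is the transform of $B_0$. Let $N_1,\dots,N_l$ be the chain of $(-2)$-curves. There are two $(-1)$-curves on $Y_0$ which meet this chain once, one in $N_{l-5}$ and the other in the symmetric component $N_6$ (see \cite{MZ}). Each meets $B_0$ once.

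At most one line is contracted on $Y$. So by symmetry we may assume that the exceptional curve over $N_{l-5}\cap N_{l-4}$ is not a line of $C$. Blow up this point, and contract the $(-1)$-curve meeting $N_{l-5}$. The result has $K^2=0$, and $D$ has become $[2,2,2,2]+[3,2,2,2,2]$. Contracting these chains gives a surface of Picard number one with a non-zero effective anticanonical divisor, hence a del Pezzo model with $r=9$. Its only Du Val point is $A_4$, against Lemma \ref{lem:anti}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:crit}]
Suppose $C$ is not Cr-contractible. Contract $T$ on $S'$ and run the minimal model program for $K+D'$. This divisor has Iitaka dimension $-\infty$, so we reach a Mori fibre space $X$. By Lemma \ref{lem:pencil} its base is a point. By Lemma \ref{lem:MT} the image of $D'$ on $X$ is zero. So $X$ is a del Pezzo model, and $S'$ dominates $Y$.

Curves of $S'$ outside $T+D'$ which are contracted on $X$ have positive discrepancy. Hence all components of $D$ are lines, $D$ is the push-forward of $\tilde C$, and $r\le d$. If $r=d$, the components of $T$ survive on $Y$ with square at most $-2$. In that case $S'\to Y$ is an isomorphism near $T$, and $T$ resolves a Du Val point of $X$.

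Each blow-up in $S\to Y$ replaces $2K+D$ by its pull-back minus $jE$ for some integer $j$. This lowers $\chi$ by $j(j+1)/2\ge0$. Therefore $\chi(2K_Y+D)\ge-\delta(C)$, and Lemma \ref{lem:anti} gives
\begin{equation}\label{eq:s}
s\le1+\delta(C)\quad\text{whenever }|-K_Y|\ne\emptyset.
\end{equation}
By part (iii) of that lemma, $r\ge9$.

Let $r=9$. Lemma \ref{lem:nine} gives $s\ge2$, so we are in case (b). Then $T$ resolves a singular point of $X_0$. But $A_6$ does not occur in \eqref{eq:list}, and $E_6$ is excluded by Lemma \ref{lem:nine}.

So $r=10$ and we are in case (c). We have
\[
\chi(-K_Y-D+T)=\chi(-K_Y-D)+1\ge1.
\]
The $h^2$ of this divisor vanishes because $-K_X$ is ample. So $|-K_Y|\ne\emptyset$, and $s=1$ by \eqref{eq:s}. Thus $X_0$ has the type of $T$, and $n\in\{2,3\}$.

After the first blow-up in $Y\to Y_0$, the cycle has two nodes. Blow up the one which is not used to construct $Y$. The new exceptional curve is not a line, since all ten lines lie in $D$. The rest of the new cycle is $[5-n,2]$. Contracting it together with $T$ gives a del Pezzo model. For $n=3$ it has $r=8$ and type $E_6+A_2$, against Lemma \ref{lem:anti}. For $n=2$ it has $r=9$ and $s=1$, and its nine exceptional curves are lines, against Lemma \ref{lem:nine}.
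\end{proof}

\section{The exceptional configurations}\label{S:exc}

We write $ij$ for the intersection point of lines named $i$ and $j$. We will use the following \emph{dual picture}. Put $P_0$ at infinity on the $y$-axis, and represent the line $y=px+q$ by the point $(p,q)$. Concurrent lines become collinear points. Lines through $P_0$ become directions, and projectivities fixing $P_0$ become affine maps.

\begin{lemma}\label{lem:pent}
Let $1,\dots,5$ be lines with only nodes. Let $a,b,c,e$ be four lines through a point $P_0$ off them, containing respectively the pairs of nodes
\[
23|45,\qquad 14|35,\qquad 15|24,\qquad 12|34.
\]
Then these nine lines form a copy of $\cR_9$. The points $P_0$, $13$, $25$ lie on a line, which completes it to $\cR_{10}$.
\end{lemma}

\begin{proof}
In the dual picture normalize $4=(0,0)$, $5=(1,0)$, $1=(0,1)$. The conditions give $3=(1,\sigma)$ and $2=(-\sigma,\sigma)$, with $\sigma^2+\sigma=1$. Then $13$ is parallel to $25$. The regular pentagon realizes both roots, through the two Galois conjugate labellings of its vertices by fifth roots of unity.
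\end{proof}

In $\cR_{10}'$ call the lines $x,y,z,w,a_1,a_2,b_1,b_2,c_1,c_2$, in the order of the factors of its equation. Lemma \ref{lem:pent} applies with $(1,\dots,5)=(a_1,c_2,c_1,a_2,w)$ and $(a,b,c,e)=(x,z,b_1,b_2)$. Hence every exceptional configuration contains $\cM_8$ or $\cR_9$.

\begin{prop}\label{prop:kod}
One has $\kod(\cM_{10})=\kod(\cR_{10}')=-\infty$. Moreover $P_m(\cR_{10})$ is $1$ if $5$ divides $m$, and $0$ otherwise.
\end{prop}

\begin{proof}
Let $\zeta$ be a primitive cube root of unity. In $\cM_{10}$ the lines
\[
\{x=z\},\quad\{y=z\},\quad\{x=0\},\quad\{y=\zeta z\},\quad\{x=\zeta z\}
\]
have weights $3,4,4,4,3$, and consecutive ones meet at nodes. They give a Du Val tree of type $A_5$.

In $\cR_{10}'$ the chain $x\lk a_1\lk c_1\lk b_1\lk y\lk b_2$ is $[2,2,2,2,2,3]$, and $w$ has weight $5$. Contract this chain and the four remaining lines to get a model $X$. The image $E$ of the link between $y$ and $w$ satisfies
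\[
K_X\cdot E=-1+\tfrac5{13}+\tfrac35<0,\qquad E^2=-1+\tfrac{15}{13}+\tfrac15>0.
\]
So $E$ is nef, and no multiple of $K_X$ is effective.

For $\cR_{10}$, blow up the centre and the ten triple points. The lines form five disjoint chains $[3,2]$, each made of a side and an axis. If $\Gamma$ is twice the sum of the sides plus the sum of the axes, then $5K+\Gamma\sim0$. So $P_5>0$, and $K_X\equiv0$ on the model $X$ obtained by contracting the chains. The divisor of a non-zero admissible $m$-canonical form is thus supported on the chains. By negative definiteness it equals $-m\Gamma/5$.
\end{proof}

\begin{prop}\label{prop:rigid}
Neither $\cM_8$ nor $\cR_9$ is Cr-contractible.
\end{prop}

\begin{proof}
Blow up the points of multiplicity at least three. We get a smooth model $Y$ on which the lines form a divisor $D$, with
\[
K_Y^2=1,\ D=4[2,2]\ \text{ for }\cM_8;\qquad K_Y^2=0,\ D=2[2,2,2,2]+[3]\ \text{ for }\cR_9.
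\]
Call \emph{standard} any smooth model with these properties. Contracting $D$ on it gives a del Pezzo model $X$, with $K_X^2=1$ and $K_X$ Cartier, or with $K_X^2=1/3$ and $3K_X$ Cartier.

Suppose that a homaloidal net $\cH$ defines a map contracting all the lines. On $X$ we have $\cH\equiv-\mu K_X$, where $\mu$ is a positive integer. Choose a standard model with $\mu$ minimal.

\smallskip\noindent\textbf{Step 1: a point of high multiplicity.}
Write the pull-back of $K_X+\cH/\mu$ as $K_Y+\Theta$. Here $\Theta$ is $\cH/\mu$ plus an effective divisor supported on $D$. Suppose that $\Theta$ has multiplicity at most $1$ everywhere. Then $(Y,\Theta)$ is canonical. So on a resolution of $\cH$ the class $K+D+\cH/\mu$ is numerically equivalent to an effective divisor, where $D$ now denotes the strict transform. But its product with the nef class $\cH$ is $-3+1/\mu<0$. Hence $\mult_p\Theta=1+c$ for some $p\in Y$ and $c>0$.

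Let $Y'\to Y$ be the blow-up of $p$, with exceptional curve $E$. Contract the lines on $Y'$ to get $\pi\colon X'\to X$, and set $K'=K_{X'}$. Then
\begin{equation}\label{eq:NF}
\cH/\mu\equiv-K'-cE,\qquad -\pi^*K_X=-K'+aE\quad\text{with }a>0.
\end{equation}
Both classes are nef, and $\rho(X')=2$. So $-K'$ is ample.

\smallskip\noindent\textbf{Step 2: the position of $p$.}
If $p\notin D$, then $K'^2\le0$. For $\cR_9$, if $p$ is a smooth point of $D$, then $K'^2$ is $0$, $-2/9$ or $-4/33$, according as $p$ lies on the $(-3)$-curve, on an outer $(-2)$-curve or on an inner one. Four cases remain. In the table we list the chains on $Y'$ which are not Du Val, underlining the curves met by $E$, and we set $\kappa=-K'\cdot E=-E^2$ on $X'$.
\[
\begin{array}{|l|l|c|c|c|l|}\hline
p&\text{chains}&K'^2&\kappa&\lambda&\Gamma\\ \hline
\cM_8,\text{ smooth point}&[\underline3,2]&2/5&3/5&3&(2,1)\\
\cM_8,\text{ node}&[\underline3],[\underline3]&2/3&1/3&1&(1),(1)\\
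\cR_9,\text{ middle node}&[\underline3,2],[\underline3,2],[3]&2/15&1/5&3&(2,1),(2,1),(1)\\
\cR_9,\text{ outer node}&[\underline3],[\underline3,2,2],[3]&2/21&5/21&5&(2),(3,2,1),(2)\\ \hline
\end{array}
\]
The last column gives the coefficients of a divisor $\Gamma$ on these chains. On $Y'$ the class $E^*=-\lambda K_{Y'}-E-\Gamma$ satisfies $(E^*)^2=K_{Y'}\cdot E^*=-1$. Since $\lambda K'^2=2\kappa$, its image $E^*\equiv-\lambda K'-E$ on $X'$ satisfies
\[
(E^*)^2=K'\cdot E^*=-\kappa,\qquad E^*\cdot E>0.
\]
As $-K'$ is ample, $K_{Y'}-E^*$ is not effective. So $E^*$ is effective by Riemann--Roch.

\smallskip\noindent\textbf{Step 3: a new standard model.}
On $X'$ some component $R\ne E$ of $E^*$ has $R^2<0$. Since $K'\cdot R<0$, it comes from a $(-1)$-curve on $Y'$. The inequality $R^2<0$ on $X'$ forces this curve to meet each chain at most once, and at most two chains in all. In the first case it cannot meet both $[3,2]$ and a chain $[2,2]$.

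The discrepancies of $[3]$, $[3,2]$, $[3,2,2]$ are the negatives of $\frac13$, $(\frac25,\frac15)$, $(\frac37,\frac27,\frac17)$. So in the four cases $-K'\cdot R$ is at least
\[
1-\tfrac25,\qquad1-\tfrac13-\tfrac13,\qquad1-\tfrac25-\tfrac25,\qquad1-\tfrac37-\tfrac13,
\]
which is $\kappa$ each time. As $-K'$ is ample, equality holds and $E^*=R$ on $X'$. Equality means that $R$ meets precisely $(-3)$-curves with the displayed coefficients. Therefore contracting $R$ on $Y'$ gives a standard model again.

Substituting $E\equiv-\lambda K'-R$ in \eqref{eq:NF}, we find that on the new model $\mu$ is replaced by $\mu(1-c\lambda)<\mu$. This is a contradiction.
\end{proof}

\section{Configurations of lines with vanishing twelfth plurigenus}\label{S:class}

We show that $P_{12}(C)=0$ forces $C$ to be Cr-contractible or exceptional. The case $k\le3$ is Proposition \ref{prop:k3}.

\subsection{The case $k=4$}

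\begin{prop}\label{prop:k4}
Let $k=4$. Then $C$ is Cr-contractible if
\begin{enumerate}[(a)]
\item $Q$ has only nodes, at most one line is free, and $d\le10$; or
\item $Q$ has a triple point and at most two lines are free.
\end{enumerate}
In all other cases $P_{12}(C)>0$.
\end{prop}

\begin{proof}
If $Q$ has a quadruple point, the maximality of $m_0$ gives (O3).

Let $Q=A_1+A_2+A_3+B$, with the $A_i$ through a point $P_1$. If three lines are free, apply Lemma \ref{lem:coef} to them and $Q$, with $m=2$ and $Z=P_0P_1$. Otherwise we may assume that there are two free lines $f_1,f_2$. Blow up $P_0$, the singular points of $Q$, and the four points $f_i\cap A_j$ with $j\le2$. With $\ell=P_0P_1$, the divisor $f_1+f_2+2B+2\ell$ is a fibre. The only horizontal line is the bisection $A_3$, so Lemma \ref{lem:pencil} applies.

Let $Q=A_1+\dots+A_4$ be nodal, and let $\ell_{ij}$ join $P_0$ to $A_i\cap A_j$. Two free lines give (O1), so assume there is at most one. If $d\ge11$, then $C$ consists of $Q$, six distinct lines $\ell_{ij}$ and a free line. Apply Lemma \ref{lem:coef} with $m=3$ and coefficient $2$ on $Q$. Take for $Z$ twice a cubic which is singular at $P_0$ and contains the nodes of $Q$.

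Now let $d\le10$. Blow up $P_0$ and the nodes of $Q$. The point $P_0$ lies on at most two of the three diagonals of $Q$. If it lies on two, say $\ell_{12}=\ell_{34}$ and $\ell_{13}=\ell_{24}$, then $A_1+2\ell_{23}+A_4$ is a fibre. Only the free line can be horizontal, and it is a bisection.

Otherwise, number the lines so that either $\ell_{12}=\ell_{34}$, or $P_0$ is on no diagonal and $C$ does not contain both $\ell_{12}$ and a free line. Consider the chain
\[
\ell_{14},\ A_3,\ \ell_{24},\ A_1,\ \ell_{23},\ A_4,\ \ell_{13}.
\]
The other lines of $C$ meet each of $A_3,A_4$ at most once, and $A_1$ at most twice. Blow up one point on each of $A_3,A_4$ and two on $A_1$, including these intersections. The chain becomes a fibre $[1,3,1,4,1,3,1]$. The only horizontal line is $A_2$, which meets the two ends, of multiplicity one. Again Lemma \ref{lem:pencil} applies.
\end{proof}

\subsection{The case $k=5$}

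\begin{prop}\label{prop:k5}
If $k=5$ and $P_{12}(C)=0$, then $8\le d\le10$, and $C$ is Cr-contractible or exceptional.
\end{prop}

The proof occupies this subsection. By (O1), \eqref{eq:delta} and \eqref{eq:pos} we have $3\le m_0\le5$. By (O3) the curve $Q$ has at most triple points; let $j\le2$ be their number.

Call \emph{columns} the lines of $C$ through $P_0$ which contain no triple point of $Q$. Let $n$ be their number, and let $f$ be the number of nodes of $Q$ lying on them. Applying \eqref{eq:delta} and \eqref{eq:pos} to the union of $Q$ and the columns, we get
\begin{equation}\label{eq:f}
f\ge2n-1-j.
\end{equation}
Let $C^+$ be the union of $C$ and the lines joining $P_0$ to the triple points of $Q$.

\subsubsection{The subcase $j=2$}\label{sss:two}
Let $Q$ consist of lines $1,\dots,5$, with $1,2,3$ through $P_1$ and $1,4,5$ through $P_2$. Set $u=P_0P_1$ and $v=P_0P_2$. The nodes of $Q$ are $24,25,34,35$, and $n\in\{2,3\}$. We prove that \eqref{eq:f} alone makes $C^+$ Cr-contractible. All weights refer to $C^+$.

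If $n=3$ and $f=3$, let $35$ be the node off the columns. The lines $4,u,5,3,v,2$ have weights $4,3,5,5,3,4$. So $4\lk(u)\lk5\lk3\lk(v)\lk2$ is a Du Val tree $A_4$. Since $\delta(C^+)=0$, Proposition \ref{prop:crit}(c) applies.

If $n=3$ and $f=4$, each of $4,5$ has weight $4$ and has a link with a column. After contracting these two links, $4\lk u\lk5$ is a fibre $[2,1,2]$ to which Lemma \ref{lem:pencil} applies.

If $n=2$ and $f\ge2$, we add a suitable column and are in one of the previous cases.

If $n=2$ and $f=1$, let the columns be $a\ni24$ and $b$. Blow up $P_0,P_1,P_2$ and $24$. The conics through these points give a fibration with reducible fibres $1+a$, $v+2$, $u+4$ and with sections $b,3,5$. Contract $1,v,u$, and perform elementary transformations at the three points where two of the sections meet. The three sections become disjoint, so we obtain $\PP^1\times\PP^1$. The contracted lines lie over the points $ab$, $23$, $45$. For the pencil of $(1,1)$-curves through $a3$ and $2b$, the only horizontal lines are the sections $4$ and $5$. Apply Lemma \ref{lem:pencil}.

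\subsubsection{The subcase $j=1$}
Let $Q$ consist of three \emph{rows} $1,2,3$ through $P_1$ and two more lines $M,N$. Set $u=P_0P_1$. Here $n\in\{3,4\}$, and we call the columns $a,b,c,e$.

Form the bipartite graph in which a row and a column are adjacent if they meet on $M\cup N$. It is a union of two matchings, hence a disjoint union of paths and cycles. We write $\mathsf P_i$ and $\mathsf C_i$ for a path and a cycle with $i$ edges, and we omit isolated vertices. In $C^+$, a row with $i$ edges has weight $n+2-i$. A column with $i$ edges has weight $5-i$, except that a column through $M\cap N$ is isolated and has weight $4$.

Suppose the graph is $\mathsf C_6$. With $u$ at infinity, $M$ and $N$ are graphs of affine maps which differ by an affine map of order three. Hence $Q$ and the three columns of the cycle form $\cM_8$. So $C$ is one of $\cM_8,\cM_9,\cM_9',\cM_{10}$, unless there is a fourth column $e$ missing $M\cap N$. In that case Lemma \ref{lem:coef} applies with $m=6$, coefficient $3$ on $e,M,N$ and $2$ on the rows. From now on the graph is not $\mathsf C_6$.

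\smallskip\noindent\textbf{Four columns, none through $M\cap N$.}
By \eqref{eq:f} there are six edges. If the graph is $\mathsf C_4+\mathsf P_2$, with $\mathsf P_2=\{3c,3e\}$, then $1,2,c,e,M,N$ give (O1). Otherwise it is $\mathsf P_6$, with $M\ni1a,2b,3c$ and $N\ni1b,2c,3e$.

If $M\cap N\notin u$, then $\delta(C^+)=0$ and $c\lk1\lk e\lk2\lk a\lk3\lk b$ is a Du Val tree $A_7$. If $M\cap N\in u$, then $N$ has weight $4$, and the smooth conic through $P_0,P_1,1a,2b,3e$ is a link between $c$ and $N$. In $e\lk1\lk c\lk N\lk a$ the three middle curves then form a fibre $[2,1,2]$, with horizontal lines the sections $e$ and $a$. In both cases $C^+$ is Cr-contractible.

\smallskip\noindent\textbf{Four columns, with $M\cap N\in e$.}
There are five edges, and $\delta(C^+)=0$. We may assume $M\ni1a,2b,3c$. Then $M,u,N$ have weights $4,3,5$, and there are two possibilities.
\begin{itemize}
\item $\mathsf C_4+\mathsf P_1$, with $N\ni1b,2a$. Then $a\lk3\lk b$ together with $3\lk N\lk(u)\lk M$ is a Du Val tree $D_5$.
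\item $\mathsf P_5$, with $N\ni1b,2c$. Then $c\lk1\lk e\lk2\lk a\lk N\lk(u)\lk M$ is a Du Val tree $A_7$.
\end{itemize}
By Proposition \ref{prop:crit}(c), $C^+$ is Cr-contractible.

\smallskip\noindent\textbf{Three columns.}
If one of them contains $M\cap N$, there are at least three edges. Exchanging $P_0$ and $P_1$ then brings us to \S\ref{sss:two}, with $n=3$ and $f\ge3$. Otherwise there are at least four edges, and the possibilities are the following.
\begin{itemize}
\item $\mathsf P_5$. Adding a column gives the case $\mathsf P_6$ above.
\item $\mathsf C_4+\mathsf P_1=\{1a,1b,2a,2b,3c\}$, with $3c\in M$. After contracting the link between $3$ and $N$, the chain $a\lk3\lk b$ is a fibre $[2,1,2]$. The only horizontal line is the bisection $N$.
\item $\mathsf P_3+\mathsf P_1=\{1a,1b,2b,3c\}$. Then $1\lk c\lk2\lk a\lk3\lk b$ is a Du Val tree $A_6$.
\item $\mathsf P_4=\{1a,1b,2b,2c\}$. Then $2\lk a\lk3\lk c\lk1$ together with $3\lk b$ is a Du Val tree $E_6$.
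\item $2\mathsf P_2=\{1a,1b,2c,3c\}$. The lines $a,b,2,3,M,N$ give (O1).
\item $\mathsf C_4=\{1a,1b,2a,2b\}$. Lemma \ref{lem:coef} applies with $m=4$, coefficient $2$ on $3,c,M,N$ and $0$ on $u$.
\end{itemize}
With four edges, $\delta(C^+)$ is $1$ or $0$, according as $M\cap N$ lies on $u$ or not. So $C^+$ is Cr-contractible in the first four cases, by Lemma \ref{lem:pencil} and Proposition \ref{prop:crit}. The last two have $P_{12}>0$.

\subsubsection{The subcase $j=0$}
Now $n=m_0$, and $Q$ consists of lines $1,\dots,5$ with only nodes. Call a column \emph{double} if it contains two nodes of $Q$. It then \emph{omits} the one line of $Q$ containing neither node. Three double columns cannot omit the same line, since the diagonals of a quadrilateral are not concurrent.

Let $n=3$. We may assume that any two triple points of $C$ are joined by a line of $C$, since otherwise another choice of $P_0$ gives $j>0$. By \eqref{eq:f} there is a double column, say $23|45$. Every other triple point lies on one of $2,3$ and on one of $4,5$, or is $P_0$. So the line $1$ contains no triple point. Lemma \ref{lem:coef} applies with $m=3$ and coefficient $2$ on it.

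Let $n=4$. By \eqref{eq:f} there are three double columns $a,b,c$, and the fourth column $e$ contains a node. Either two of $a,b,c$ omit the same line, or they omit three lines $1,2,3$. In the second case the node $45$ lies on one of them or on none. Up to relabelling, this gives:
\[
\begin{array}{llll}
(\alpha)& a=23|45,& b=24|35,& c=14|25;\\
(\beta)& a=23|45,& b=14|35,& c=15|24;\\
(\gamma)& a=24|35,& b=15|34,& c=14|25.
\end{array}
\]
The table lists the choices of $e$ up to symmetry. When all four columns are double and two of them omit the same line, we choose $a,b,c$ of type $(\alpha)$. A column containing $i$ nodes of $Q$ has weight $5-i$. A line of $Q$ containing $i$ triple points of $C$ has weight $7-i$.
\[
\begin{array}{|c|c|l|}\hline
&e&\text{Du Val tree, or data for Lemma \ref{lem:coef}}\\ \hline
(\alpha)&13&D_8:\ a\lk1\lk b,\quad 1\lk2\lk e\lk4\lk3\lk c\\
(\alpha)&15|34&E_6:\ e\lk2\lk1\lk3\lk c,\quad 1\lk a\\
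(\beta)&12&E_8:\ a\lk1\lk3\lk e\lk5\lk2\lk b,\quad 3\lk c\\
(\gamma)&12&E_6:\ a\lk1\lk3\lk2\lk b,\quad 3\lk c\\ \hline
(\alpha)&12&m=4;\ 2\text{ on }1,3,4,5,e;\ Z\text{ a conic through }P_0,12,14,35,45\\
(\alpha)&34&m=3;\ 2\text{ on }1;\ 0\text{ on }c\\
(\beta)&25&m=4;\ 2\text{ on }1,3,4,e;\ 0\text{ on }b\\
(\gamma)&45&m=4;\ 2\text{ on }1,2,3\\ \hline
(\beta)&12|34&C=\cR_9\text{ by Lemma \ref{lem:pent}}\\ \hline
\end{array}
\]
Since $\delta(C)=f-7$, Proposition \ref{prop:crit} shows that the first four rows are Cr-contractible.

Let $n=5$. Four columns are double, and the fifth contains a node. If the four are as in the last row, then $C=\cR_{10}$ by Lemma \ref{lem:pent}. Otherwise they are as in the second row, and the fifth contains $12$ or $13$. These choices are symmetric, and then $C$ contains the configuration $(\alpha),12$, which has $P_4>0$. This proves Proposition \ref{prop:k5}. \qed

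\subsection{The case $k\ge6$}

\begin{lemma}\label{lem:k6}
If $k\ge6$ and $P_{12}(C)=0$, then $d=10$ and $m_0=4$. There are three or four quadruple points, no three are collinear, and any two are joined by a line of $C$.
\end{lemma}

\begin{proof}
By (O1) and (O2) we have $m_0\ge4$. Suppose $m_0\ge5$. Then \eqref{eq:delta} gives $m_0=5$, $k=6$, $\varepsilon=0$. In the dual picture we have six points determining at most five directions. No four are collinear, by (O3). By (O2), at least three directions contain collinear triples. So the points are the vertices $v_i$ of a triangle and one point $p_i$ on each opposite side.

The lines $v_ip_i$ use only the two directions different from those of the sides. So two of them are parallel, say $v_1p_1$ and $v_2p_2$. No line $p_ip_j$ has this direction. If $v_3p_3$ has the fifth direction, then $p_1p_3$ and $p_2p_3$ are parallel to sides. If instead all three lines $v_ip_i$ are parallel, the $p_i$ are not collinear, by the theorems of Ceva and Menelaus. Then at most one line $p_ip_j$ has the fifth direction, and after relabelling the same conclusion holds.

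Take $v_3=(0,0)$, $v_1=(1,0)$, $v_2=(0,1)$. We get $p_1=(0,\sigma)$, $p_2=(1/\sigma,0)$ and $p_3=(1/\sigma,\sigma)$, with $\sigma+1/\sigma=1$. The six slopes $0,\infty,-1,-\sigma,\sigma^2,-\sigma^2$ all occur and are distinct. This is a contradiction, so $m_0=4$.

By (O3), any two quadruple points are joined by a line of $C$. Suppose $d=10$. By (O2), no line of $C$ contains all the quadruple points. Three collinear ones would use all ten lines and leave no room for another. So there are at least three, and no three are collinear. There cannot be five: Lemma \ref{lem:coef} would apply to their ten joining lines, with $m=2$ and $Z$ twice the conic through them.

Suppose $d\ge11$. Again no three quadruple points are collinear, by the case of ten lines. Deleting a line through two of them leaves at least three. So there are at least five, which we have just excluded.
\end{proof}

\subsubsection{The subcase of four quadruple points}

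\begin{prop}\label{prop:four}
Let $C$ be as in Lemma \ref{lem:k6}, with four quadruple points. Then $C$ is Cr-contractible.
\end{prop}

\begin{proof}
Call the points $P_1,\dots,P_4$. Then $C$ consists of the six lines $L_{ij}=P_iP_j$ and one more line $w_i$ through each $P_i$. Let $\Sigma$ be the graph on $\{1,2,3,4\}$ in which $ij$ is an edge if $w_i\cap w_j$ lies on the opposite line $L_{hl}$. Besides these triple points there is at most one other, where three of the $w_i$ meet. The line $L_{hl}$ has weight $3$ if $ij\in\Sigma$, and $4$ otherwise. The weight of $w_i$ is $6$ minus the number of triple points on it.

By Lemma \ref{lem:coef} with $m=2$, the triple points do not all lie on two conics through $P_1,\dots,P_4$. If $w_i\cap w_j$ is a node, the conic through it and $P_1,\dots,P_4$ is a link between the other two lines $w_h,w_l$. These conics are the links between the lines $w_i$ used below.

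Suppose $w_1,w_2,w_3$ are concurrent. Then $\Sigma$ consists of at least two of the edges $14,24,34$. It cannot contain all three, by Ceva and Menelaus. So we may take $\Sigma=\{14,24\}$, and
\[
L_{23}\lk L_{14}\lk w_2\lk L_{34}\lk w_1\lk L_{24}\lk L_{13}
\]
is a Du Val tree $A_7$.

Otherwise $\Sigma$ meets each of the three perfect matchings, so it contains a star or a triangle. For the star $\Sigma=\{14,24,34\}$ and the triangle $\Sigma=\{12,13,23\}$ we have, respectively, the Du Val trees
\[
L_{23}\lk L_{14}\lk w_2\lk(w_4)\lk w_1\lk L_{24}\lk L_{13},\qquad
L_{34}\lk L_{12}\lk w_3\lk w_2\lk L_{13}\lk L_{24},
\]
both of type $A_6$. In the three cases so far $\delta(C)=0$, and Proposition \ref{prop:crit}(c) applies.

In the remaining case $\Sigma$ strictly contains a triangle, say $\{12,13,23\}$. Take $w_1,w_2,w_3$ as coordinate lines and $P_4=[1,1,1]$. The three points $w_i\cap L_{hl}$, with $\{i,h,l\}=\{1,2,3\}$, lie on $x+y+z=0$. So $w_4$ contains only one of them, and we may assume $\Sigma=\{12,13,23,14\}$. In $L_{13}\lk w_2\lk w_1\lk w_3\lk L_{12}$ the three middle curves form a fibre $[2,1,2]$, and Lemma \ref{lem:pencil} applies.
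\end{proof}

\subsubsection{The subcase of three quadruple points}

\begin{prop}\label{prop:three}
Let $C$ be as in Lemma \ref{lem:k6}, with three quadruple points. Then $C$ is Cr-contractible or is a copy of $\cR_{10}'$.
\end{prop}

\begin{proof}
Choose coordinates so that $C$ consists of the coordinate lines $x,y,z$, the line $w\colon x+y+z=0$, and the six lines
\[
y=a_iz,\qquad z=b_ix,\qquad x=c_iy\qquad(i=1,2).
\]
We name these six lines by their parameters. There are three kinds of triple points:
\begin{itemize}
\item $t$ points where $a_i,b_j,c_l$ meet, written $ijl$; this means $a_ib_jc_l=1$;
\item $u$ points where $w$ meets two of the six lines;
\item $s$ points where $w$ meets a coordinate line and one of the six lines; this means that the parameter of the latter is $-1$.
\end{itemize}
We have $\delta(C)=t+u+s-6\ge0$, $s\le3$ and $s+2u\le6$. Also $t\le4$, and $t=4$ forces $u=0$. If $u=0$, Lemma \ref{lem:coef} applies with $m=6$, coefficient $3$ on $w$ and $2$ on the six lines. So $u\ge1$ and $t\in\{2,3\}$.

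If $t=3$, we may take the points to be $122,212,221$. Then $u=1$, say $a_1b_1\in w$. If $s=3$, then $a_2=b_2=-1$, so $c_1=1$ and $c_2=-1$. This gives $a_1=b_1=1$ and $t=4$. Hence $s=2$, and up to symmetry we get rows 1--3 of the table below.

If $t=2$, then $(s,u)=(2,2)$ or $(3,1)$. When $u=2$, the two lines not involved must have parameter $-1$, so they belong to different pencils.

For the points $111,122$, the nodes among the six lines are $a_2b_j$, $a_2c_j$, $b_1c_2$, $b_2c_1$. Up to symmetry we get rows 4--6 and two further candidates. The first has $a_1=b_2=c_2=-1$, against $a_1b_2c_2=1$. The second has $b_1c_2\in w$ and $a_1=b_2=c_1=-1$; but then $b_1\cap c_2=[1,1,1]\notin w$.

For the points $111,222$, the nodes form the hexagon $a_1,b_2,c_1,a_2,b_1,c_2$. Up to its symmetries we get rows 7 and 8.
{\small
\[
\begin{array}{|c|l|l|l|l|}\hline
&\text{points }ijl&\text{on }w&\text{equal to }-1&\text{data for Lemma \ref{lem:coef}}\\ \hline
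1&122,212,221&a_1b_1&a_2,b_2&m=4;\ 2\text{ on }c_1,c_2,z,w;\ 0\text{ on }x,y\\
2&&a_1b_1&a_2,c_2&m=4;\ 2\text{ on }b_1,b_2,c_1,y,w;\ 0\text{ on }x\\
3&&a_1b_1&a_2,c_1&\\ \hline
4&111,122&a_2b_1,b_2c_1&a_1,c_2&\\
5&&a_2b_1&a_1,b_2,c_1&m=4;\ 2\text{ on }a_2,b_2,c_1,c_2,w;\ 0\text{ on }y\\
6&&b_1c_2&a_2,b_2,c_1&m=6;\ 3\text{ on }a_2,b_2,c_1;\\
&&&&2\text{ on }b_1,c_2,w;\ 0\text{ on }x\\ \hline
7&111,222&a_1b_2,a_2c_1&b_1,c_2&m=2;\ 0\text{ on }y,z,b_2,c_1\\
8&&a_1b_2&a_2,b_1,c_1&m=12;\text{ coefficients of }F+6w\\ \hline
\end{array}
\]}
In row 8 we have put
\begin{equation}\label{eq:F}
F=y+2b_2+3c_1+4a_2+5b_1+6c_2+4a_1+2x+3z.
\end{equation}
In rows 2 and 5 the coefficients add up to $5$ at exactly five points and to at most $4$ elsewhere; there $Z$ is a conic through these five points. Only rows 3 and 4 survive.

In row 3 the equations give $b_2=1$, $b_1=-a_1$, $c_2=1/a_1$ and $a_1^2+a_1=1$. This is $\cR_{10}'$.

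In row 4 the conic through the three quadruple points, $a_2b_1$ and $b_2c_1$ is a link between $a_1$ and $c_2$. The lines $a_1,c_2,a_2,c_1,z,x$ have weights $3,4,5,4,3,3$. So $a_1\lk c_2\lk a_2\lk c_1\lk z$ together with $a_2\lk x$ is a Du Val tree $E_6$. Since $\delta(C)=0$, Proposition \ref{prop:crit}(c) applies.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Cr-contractibility implies $\kod(C)=-\infty$, which implies $P_{12}(C)=0$. Conversely, let $P_{12}(C)=0$. By Propositions \ref{prop:k3}, \ref{prop:k4}, \ref{prop:k5}, \ref{prop:four}, \ref{prop:three} and Lemma \ref{lem:k6}, the curve $C$ is Cr-contractible or exceptional. This proves (i). Part (ii) follows from Propositions \ref{prop:kod} and \ref{prop:rigid}.

For (iii), six general lines have $K_S+\tilde C\equiv\tilde C/2$ with $\tilde C$ negative definite. So they have $P_{11}=0$ and $P_2>0$. It remains to treat $m\le10$. Row 8 above is realized by
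\[
xyz(x+y+z)(y-z)(y+z)(z+x)(2z+x)(x+y)(x-2y)=0,
\]
which therefore has $P_{12}>0$. We claim that it has $P_m=0$ for $m\le10$.

Blow up its nine points of multiplicity at least three and the node $w\cap c_2$. Then the divisor $F$ in \eqref{eq:F} has type $\tilde E_8$, and $12K+F+6w\sim0$. Let $G$ be the conic through the quadruple points, $111$ and $222$. There is a $2$-form $\omega$ with divisor $-w-G$. Hence $F\sim6(w+2G)$, and these two divisors are fibres of a fibration with connected fibres.

Let $g\omega^m$ be a non-zero admissible form. Its poles are vertical and $K\cdot F=0$, so its zeros are vertical too. Thus $g$ is a function on the base, with poles at most under these two fibres. Let $i$ be its order of vanishing under $6(w+2G)$, and $j$ its order of pole under $F$; then $j\ge i$. Regularity along $G$ gives $12i\ge m$. Regularity along the exceptional curve over $b_1\cap c_2$ gives $(5+6)j\le m$. So $i\ge1$ and $m\ge11$.
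\end{proof}

The explicit form of the classification is as follows.

\begin{theorem}\label{thm:list}
A union $C$ of $d$ distinct lines, with maximal multiplicity $m_0$, is Cr-contractible exactly in the following cases:
\begin{enumerate}[(i)]
\item $m_0\ge d-2$;
\item $m_0=d-3$ and at most five lines are free;
\item $m_0=d-4$ and $C$ is as in (a) or (b) of Proposition \ref{prop:k4};
\item $m_0\le d-5$, $8\le d\le10$, and $C$ has one of the configurations shown to be Cr-contractible in the proofs of Propositions \ref{prop:k5}, \ref{prop:four} and \ref{prop:three}.
\end{enumerate}
For $d\ge11$ the only case besides (i) is $d=11$, with a point of multiplicity $8$ and three triple points.
\end{theorem}

\begin{proof}
All other configurations were shown to have $P_{12}>0$ or to be exceptional. In case (ii) at most three lines through $P_0$ are not free, so $d\le11$, with equality only in the stated case.
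\end{proof}

\begin{remark}
Calabri and Ciliberto also prove that, for $d\ge12$, all the adjoint systems $|\tilde C+mK_S|$ are empty if and only if $m_0\ge d-3$. Our argument extends this to $d=11$, with one exception: the configuration of eleven lines in the proof of Proposition \ref{prop:k4}. Indeed, every other case with $d\ge11$ and $k\ge4$ was excluded by \eqref{eq:pos}, or by Lemma \ref{lem:coef} with all coefficients at most $1$, and either one produces an adjoint curve. For the exception, the second adjoint would consist of five lines through $P_0$ containing the six nodes of $Q$, and the third of a conic with a quadruple point; so both are empty. We do not list the configurations with vanishing adjoints for $d\le10$.
\end{remark}

\end{document}
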